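\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Global solutions of the stochastic Camassa-Holm equation with convection type noise\footnote{{\bf Mathematics Subject Classification (2020)}. Primary 60H15; Secondary 35R60, 35Q35, 76B15.
{\bf Keywords.} Stochastic Camassa-Holm equation, conservative solutions, pathwise uniqueness, wave breaking, stochastic characteristics.}}
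\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Camassa-Holm equation on the line driven by countably many Wiener processes. The diffusion coefficients are first order differential operators which need not commute. For every initial velocity in $H^1$ we prove that a global conservative solution exists on the given probability space, is pathwise unique and depends continuously on the data. If the initial momentum is in $H^2$, this solution is strong until a wave breaks, and under McKean's sign condition it is strong for all time. The proofs rest on an equivalent system of stochastic differential equations along characteristics, which stays regular when waves break.
\end{abstract}

\section{Introduction}

The Camassa-Holm (CH) equation \cite{FF}, \cite{CaHo} is an integrable model of shallow water waves. In terms of the velocity $u$ and the momentum density $y=Q^2u:=u-u_{xx}$ it reads
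\begin{equation}\label{CH}
y_t+uy_x+2u_xy=0,\qquad t>0,\ x\in\R .
\end{equation}
Its smooth solutions may break: $u$ stays bounded while $u_x$ becomes unbounded from below in finite time \cite{CE}. This does not happen if all the negative momentum lies to the left of all the positive momentum \cite{McK}, \cite{Con}. After breaking, a solution has several weak continuations in the Sobolev space $H^1=H^{1,2}(\R)$. The conservative one, which obeys the local balance of energy, was constructed by Bressan and Constantin \cite{BC} and by Holden and Raynaud \cite{HR}. Bressan, Chen and Zhang \cite{BCZ} proved that it is unique.

The stochastic variational principle of Holm \cite{Holm} led Crisan and Holm \cite{CrHo} to the equation
\begin{equation}\label{SCH}
dy+(uy_x+2u_xy)\,dt+\sum_k D_ky\circ dw_k=0,\qquad D_k=\xi_k\partial_x+\eta_k ,
\end{equation}
with $\eta_k=2\xi_k'$. Here the $w_k$ are independent Wiener processes and $\circ$ denotes the Stratonovich differential. For constant $\xi_k$ they showed that waves can break with positive probability. Albeverio, Brze\'zniak and Daletskii \cite{ABD} treated a single operator $D$ with $\xi\in C_b^4$ and $\eta\in C_b^3$. By the Doss-Sussmann transformation and Kato's theory they obtained a unique local strong solution for $y_0\in H^2$, that is, for $u_0\in H^4$. They left aside the case of several non-commuting operators.

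Later work went in two directions. For smooth coefficients, the local theory was extended to a two-component system in \cite{ART} and to infinitely many pseudo-differential noises in \cite{APT}. Global regular solutions were obtained after adding viscosity \cite{HKP2}, or fractional diffusion or a fast growing It\^o noise \cite{APT}. In the energy space, the closest result to ours is due to Galimberti, Holden, Karlsen and Pang \cite{GHKP}. They proved the existence of global dissipative martingale solutions on the circle, for the noise $\xi u_x\circ dw$ with $\xi\in W^{2,\infty}$ in the equation for $u$. The probability space is part of such a solution, and their theorem does not assert uniqueness. Let us also mention the results for linear multiplicative noise in \cite{CDG} (global solutions under a sign condition) and \cite{LYZ} (weak martingale solutions), and the construction by characteristics of solutions of the Hunter-Saxton equation with noise in \cite{HKP1}.

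In this paper we prove that (\ref{SCH}) is globally well-posed in the class of conservative solutions, for every $u_0\in H^1$. We allow countably many non-commuting operators $D_k$, with the same smoothness as in \cite{ABD}. The solution of \cite{ABD} is an initial segment of ours. We also show that a strong solution can be lost only through wave breaking, and that it is global under the deterministic sign condition, whatever the size of the noise. The well-posedness theorem covers the noise $\xi u_x\circ dw$ on the line as well, for $\xi\in C_b^3$. To our knowledge, neither global conservative solutions nor uniqueness beyond wave breaking were known for the CH equation with position-dependent convection noise. We do not address the uniqueness of dissipative solutions.

Several ingredients come from earlier work. Our Lagrangian variables are a Cartesian form of those of \cite{BC}; the square root of the Jacobian was used in this context in \cite{Lee}. The approximate solutions are built in a space like that of \cite{HR}. The idea of selecting characteristics by means of the function $x+\int_{-\infty}^xu_x^2$ is from \cite{BCZ}. To carry it out in the presence of noise we regularize the velocity as in \cite[Chapter 8]{AGS}, and we use second order commutators of the kind found in \cite{PS} and \cite{HKP2}. A further difficulty is that the $\xi_k$ do not decay, so the displacement of the particles does not belong to a Sobolev space. We deal with this by a stability estimate in a weighted distance which depends on the two solutions being compared.

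Section \ref{sec2} contains the main results and the reduction to the Lagrangian system. In Section \ref{sec3} we solve this system and prove the main results. Section \ref{sec4} supplies the estimates of the non-local terms and the construction of characteristics for an arbitrary conservative solution.

\section{Stochastic Camassa-Holm equation}\label{sec2}

\subsection{Formulation of the main results}

Let $w_1,w_2,\dots$ be independent Wiener processes on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions. We put $w_0(t):=t$. The symbol $\sum_k$ means summation over $k\ge1$, and sums which include the drift are written $\sum_{k\ge0}$. Initial data are deterministic, and $\theta$ denotes a bounded stopping time.

\begin{condition}\label{C1}
$\sum_k\big(\|\xi_k\|_{C_b^4}^2+\|\eta_k\|_{C_b^3}^2\big)<\infty$.
\end{condition}

As in \cite{ABD}, a \emph{strong solution} on $[0,\theta]$ is a continuous adapted $H^2$-valued process $y$ which satisfies (\ref{SCH}) in $L^2$. The term $D_ky\circ dw_k$ stands there for $D_ky\,dw_k-\frac12D_k^2y\,dt$.

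Less regular solutions are described in terms of $u$. Let $G(x)=\frac12e^{-|x|}$ be the kernel of $Q^{-2}$, and set
\begin{equation}\label{gpr}
\gamma_k=\eta_k-2\xi_k',\qquad p_k=2\xi_k'-\xi_k'''-\gamma_k'',\qquad r_k=\xi_k''+2\gamma_k' .
\end{equation}
The Leibniz rule gives $D_kQ^2u=Q^2(\xi_ku_x+\gamma_ku)+p_ku+(r_ku)_x$. Hence (\ref{SCH}) is equivalent to
\begin{equation}\label{ueq}
du+(uu_x+P_x)\,dt+\sum_k(\cT_k+L_k)u\circ dw_k=0,
\end{equation}
where
\[
P=G*(u^2+\tfrac12u_x^2),\qquad \cT_k=\xi_k\partial_x,\qquad L_ku=\gamma_ku+G*(p_ku)+G'*(r_ku).
\]
We study (\ref{ueq}) without imposing the relations (\ref{gpr}), under the following assumption. It is satisfied whenever Condition \ref{C1} and (\ref{gpr}) hold.

\begin{condition}\label{C2}
There are numbers $N_k$ with $\sum_kN_k^2<\infty$ such that
\[
\|\xi_k\|_{C_b^3}+\|\gamma_k\|_{C_b^3}+\|p_k\|_{C_b^1}+\|r_k\|_{C_b^2}\le N_k .
\]
\end{condition}

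We put $N_0:=1$. All constants may depend on $\sum_kN_k^2$. Define
\[
g_k=\gamma_k+\tfrac12\xi_k',\qquad S_ku=(\gamma_k'-r_k)u+G'*(p_ku)+G*(r_ku),
\]
so that $(L_ku)_x=\gamma_ku_x+S_ku$. For a regular solution, we can differentiate (\ref{ueq}) and multiply by $2u_x$. This shows that $\mu=u_x^2$ satisfies the balance law
\begin{equation}\label{mueq}
d\mu+\big[(u\mu)_x-2(u^2-P)u_x\big]dt+\sum_k\big[(\xi_k\mu)_x+2g_k\mu+2u_xS_ku\big]\circ dw_k=0 .
\end{equation}
The system (\ref{ueq}), (\ref{mueq}) has the form $d(u,\mu)=V_0\,dt+\sum_kV_k\circ dw_k$. As usual, $V_k\circ dw_k$ means $V_k\,dw_k+\frac12V_k'V_k\,dt$, where $V_k'$ is the derivative of $V_k$ with respect to $(u,\mu)$. The resulting It\^o equations are written out in Lemma \ref{matrix}.

\begin{definition}\label{cons}
A conservative solution on $[0,\theta]$ with initial value $u_0\in H^1$ is an adapted process $(u,\mu)$ with the following properties.
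\begin{itemize}
\item[(a)] $u$ is continuous in $L^2$, each $\mu(t)$ is a finite positive measure on $\R$, and $t\mapsto\int\psi\,d\mu(t)$ is continuous for every $\psi\in C_b$.
\item[(b)] $u(0)=u_0$ and, almost surely, $u(t)\in H^1$ and $\mu(t)=u_x(t)^2dx$ for $t=0$ and for almost every $t$.
\item[(c)] Equations (\ref{ueq}) and (\ref{mueq}) hold in the sense of distributions in $x$.
\end{itemize}
Its energy is $E(t)=\|u(t)\|_{L^2}^2+\mu(t)(\R)$. A global solution is one which is a solution on every interval $[0,T]$.
\end{definition}

By (a) and (b), $E$ is continuous and $\|u(t)\|_{L^\infty}^2\le\|u(t)\|_{H^1}^2\le E(t)$ for all $t$. In particular $u$ is continuous in $L^\infty$. The noise exchanges energy with the wave, so $E$ is in general not constant. The word ``conservative'' expresses that breaking neither removes nor creates energy.

Our main result is the following.

\begin{theorem}\label{main}
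Assume Condition \ref{C2} and let $u_0\in H^1$.
\begin{itemize}
\item[(i)] There exists a global conservative solution $(u,\mu)$ with initial value $u_0$. For all $T>0$ and $q\ge1$,
\begin{equation}\label{moment}
\EE\sup_{t\le T}E(t)^q\le C_{q,T}\|u_0\|_{H^1}^{2q}.
\end{equation}
\item[(ii)] Every conservative solution on an interval $[0,\theta]$ with initial value $u_0$ coincides with $(u,\mu)$ on that interval, almost surely.
\item[(iii)] Let $\tilde u$ be the solution with initial value $\tilde u_0$. Let $R$ exceed both initial energies, and let $\theta_R$ be the first time at which one of the two energies reaches $R$. Then
\[
\EE\sup_{t\le T\wedge\theta_R}\|u(t)-\tilde u(t)\|_{L^\infty}^6\le C_{R,T}\|u_0-\tilde u_0\|_{H^1}^2 .
\]
\end{itemize}
\end{theorem}

By (i) and (iii), convergence of the data in $H^1$ implies uniform convergence of the solutions on $[0,T]\times\R$, in probability. The second theorem describes the solution for the data considered in \cite{ABD}.

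\begin{theorem}\label{strong}
Assume Condition \ref{C1} and (\ref{gpr}). Let $y_0=Q^2u_0\in H^2$, let $u$ be given by Theorem \ref{main}, and put $y=Q^2u$. There are bounded stopping times $0<\tau_n\uparrow\tau\le\infty$ with the following properties.
\begin{itemize}
\item[(i)] $y$ is a strong solution of (\ref{SCH}) on each $[0,\tau_n]$. If a strong solution starting from $y_0$ is defined on $[0,\theta]$, then it equals $y$ there, and $\theta<\tau$.
\item[(ii)] Almost surely on $\{\tau<\infty\}$ we have $\int_0^\tau\inf_xu_x(t,x)\,dt=-\infty$.
\item[(iii)] If $y_0$ has one sign, or if $y_0\le0$ on $(-\infty,x_0]$ and $y_0\ge0$ on $[x_0,\infty)$ for some $x_0$, then $\tau=\infty$ almost surely.
\item[(iv)] If $\|u_0\|_{H^1}^2\le R$ and $u_0'(x_0)=-\Lambda\le-3$ for some $x_0$, then $\mathbb P(\tau>3/\Lambda)\le C_R/\Lambda$.
\end{itemize}
\end{theorem}

Part (iv) shows that no theorem like Theorem \ref{main} can hold within the class of strong solutions.

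\subsection{Reduction to a Lagrangian system}

Put $\hat L_k=L_k^2+[L_k,\cT_k]$. We omit the index $k$ for a moment. Since $G''*v=G*v-v$,
\begin{multline}\label{Lhat}
\hat Lu=L^2u-\xi\gamma'u+G*(p\xi u_x+r\xi u)-G'*((r\xi)'u)\\
-\xi\,\big(G'*(pu)+G*(ru)\big).
\end{multline}
Termwise differentiation gives $(\hat Lu)_x=(\gamma^2-\xi\gamma')u_x+\hat Su$, where $\hat Su$ contains $u_x$ only in the term $G'*(p\xi u_x)$. This defines $\hat S_k$. As operators from $H^1$ to $L^2$,
\begin{equation}\label{opnorm}
\|L_k\|+\|S_k\|\le CN_k,\qquad\|\hat L_k\|+\|\hat S_k\|\le CN_k^2 .
\end{equation}
We now introduce the \emph{coefficients} $f_k,h_k,B_k$, $k\ge0$. For $k\ge1$ let
\[
f_k=\xi_k,\qquad h_k=-L_ku,\qquad B_k=\begin{pmatrix}\frac12\xi_k'&0\\-S_ku&-g_k\end{pmatrix},
\]
and let
\begin{gather*}
f_0=u+\tfrac12\sum_k\xi_k\xi_k',\qquad h_0=-P_x+\tfrac12\sum_k\hat L_ku,\\
B_0=\begin{pmatrix}0&\frac12\\u^2-P&0\end{pmatrix}+\frac12\sum_k\hat B_k,\qquad
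\hat B_k=\begin{pmatrix}\frac14\xi_k'^2+\frac12\xi_k\xi_k''&0\\ \hat S_ku+\xi_k'S_ku&g_k^2-\xi_kg_k'\end{pmatrix}.
\end{gather*}
From now on $P=G*(u^2+\frac12\mu)$, which by (b) does not change the equations. For a symmetric $2\times2$ matrix $m$ set
\[
\cA_km=B_km+mB_k^{\top}\quad(k\ge1),\qquad\cA_0m=B_0m+mB_0^\top+\sum_kB_kmB_k^\top .
\]

\begin{lemma}\label{matrix}
Let $M=\begin{pmatrix}dx&u_xdx\\u_xdx&\mu\end{pmatrix}$. Then
\begin{equation}\label{compat}
\partial_xf_k=(\cA_kM)_{11},\qquad\partial_xh_k=(\cA_kM)_{12},\qquad k\ge0 .
\end{equation}
Given (a) and (b), property (c) of Definition \ref{cons} is equivalent to
\begin{multline}\label{Meq}
dM=\Big[-uM+\sum_k\big(\tfrac12\xi_k(\xi_kM)_x-\xi_k\cA_kM\big)\Big]_xdt\\
-\sum_k(\xi_kM)_x\,dw_k+\sum_{k\ge0}\cA_kM\,dw_k .
\end{multline}
\end{lemma}

\pf The identities (\ref{compat}) follow by multiplying out the matrices and using $P_{xx}=P-u^2-\frac12\mu$ and the definitions of $S_k$ and $\hat S_k$.

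Fix $k\ge1$, omit it from the notation, and let $\nabla$ be the derivative along the vector field $V_k$. Then $\nabla u=-(\cT+L)u$ and $\nabla M=-(\xi M)_x+\cA M$. Therefore
\[
\nabla^2M=(\xi(\xi M)_x)_x-2(\xi\cA M)_x+\check BM+M\check B^\top+2BMB^\top,
\]
with $\check B=B^2+\cT B+\nabla B$. The lower left entry of $\check B$ is $(\gamma S+SL+[S,\cT])u$, and its other entries are those of $\hat B$. From $\partial_xL=\gamma\partial_x+S$ we get
\[
\hat S=\gamma S+SL+[S,\cT]-\xi'S ,
\]
so $\check B=\hat B$. Thus the $(2,2)$ entry of (\ref{Meq}) is the It\^o form of (\ref{mueq}), and the $(1,1)$ entry is an identity. The $(1,2)$ entry is the $x$-derivative of the It\^o form of (\ref{ueq}). The latter is an equation in $H^{-1}$, where $\partial_x$ is injective. \epf

All the coefficients have a common structure. For a measure $\nu$ let
\[
I^\pm\nu(x)=\int_{\pm(x'-x)>0}e^{\mp(x'-x)}\nu(dx'),
\]
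so that $G*\nu=\frac12(I^++I^-)\nu$ and $G'*\nu=\frac12(I^+-I^-)\nu$ almost everywhere. By an \emph{expression} we mean a formula built from $u$ and finitely many functions $\phi(x)$, $\phi\in C_b^1$, by sums, products and the operations $\Theta\mapsto I^\pm(\Theta M_{ij})$. For $k\ge1$, each of $f_k,h_k,(B_k)_{ij}$ is a fixed expression which is linear in the functions
\begin{equation}\label{list}
\xi_k,\ \xi_k',\ \xi_k'',\ \gamma_k,\ \gamma_k',\ \gamma_k'',\ p_k,\ r_k,\ r_k' .
\end{equation}
These have $C_b^1$-norm at most $N_k$. Each coefficient with $k=0$ is a fixed expression plus a series, whose $k$-th term is a fixed expression quadratic in the functions (\ref{list}).

Let $X,U$ be functions of a label $\alpha\in\R$, and let $m$ be a symmetric matrix function with $m_{11}=X_\alpha$ and $m_{12}=U_\alpha$. The \emph{Lagrangian value} of an expression is obtained by replacing $x$ by $X$, $u$ by $U$, and $I^\pm(\Theta M_{ij})$ by
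\begin{equation}\label{Ipm}
\Psi^\pm(\alpha)=\int_{\pm(\alpha'-\alpha)>0}e^{\mp(X(\alpha')-X(\alpha))}\,\Theta(\alpha')m_{ij}(\alpha')\,d\alpha' .
\end{equation}
We have $\partial_\alpha\Psi^\pm=\pm\Psi^\pm m_{11}\mp\Theta m_{ij}$. This is the same differentiation rule as the one that gave (\ref{compat}). Hence Lagrangian values satisfy
\begin{equation}\label{compatL}
\partial_\alpha f_k=(\cA_km)_{11},\qquad\partial_\alpha h_k=(\cA_km)_{12},\qquad k\ge0 .
\end{equation}

A \emph{configuration} is a triple $Z=(X,U,\zeta)$, with $\zeta=(a,b)^\top\in L^2_{\rm loc}$ and $X,U$ locally absolutely continuous, such that
\[
X_\alpha=a^2,\quad U_\alpha=ab,\quad X(\R)=\R,\quad E:=\int(U^2a^2+b^2)\,d\alpha<\infty .
\]
We write $\Theta[Z]$ for the Lagrangian value with $m=\zeta\zeta^\top$. The function $U$ is constant on every interval on which $X$ is constant, so $U=u\circ X$ for a continuous function $u$. Let $\mu$ be the image of $b^2d\alpha$ under $X$. Then the image of $m\,d\alpha$ is $M$. The Cauchy-Schwarz inequality gives $u\in H^1$ and $u_x^2dx\le\mu$, and we have $E=\|u\|_{L^2}^2+\mu(\R)$. The equality
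\begin{equation}\label{EL}
\Theta[Z]=\Theta\circ X
\end{equation}
holds for $P$ and for all expressions which do not involve $M_{22}$. If $a\ne0$ almost everywhere, then $X$ is a homeomorphism and $b=a\,u_x\circ X$. In that case $\mu=u_x^2dx$, and (\ref{EL}) holds for all expressions.

\begin{definition}
A Lagrangian solution on $[0,\theta]$ is an adapted process $Z$ of configurations, continuous in $C(\R;\R^2)\times L^2_{\rm loc}$, such that $\sup_{t\le\theta}E(t)<\infty$ almost surely and
\begin{equation}\label{Lag}
dX=\sum_{k\ge0}f_k[Z]\,dw_k,\quad dU=\sum_{k\ge0}h_k[Z]\,dw_k,\quad d\zeta=\sum_{k\ge0}B_k[Z]\zeta\,dw_k
\end{equation}
in $L^2_{\rm loc}$, with $X(0,\alpha)=\alpha$, $U(0)=u_0$ and $\zeta(0)=(1,u_0')^\top$.
\end{definition}

By Lemma \ref{kernel}(i) below, the coefficients with index $k$ are bounded by $C_RN_k$ as long as $E\le R$. We use jointly measurable versions, for which (\ref{Lag}) holds for almost every $\alpha$. Up to the first time at which $E$ exceeds $R$ we then have
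\begin{equation}\label{disp}
\EE\sup_t|X(t,\alpha)-\alpha|^2\le C,\qquad\EE\sup_t|\zeta(t,\alpha)|^2\le C(1+u_0'(\alpha)^2).
\end{equation}
The second bound justifies the use of the stochastic Fubini theorem on bounded intervals of labels. Wave breaking corresponds to the vanishing of $a$, and the next lemma shows that this is instantaneous.

\begin{lemma}\label{zeros}
Let $\zeta=(a,b)^\top$ solve $d\zeta=\sum_{k\ge0}B_k\zeta\,dw_k$ with $\zeta(0)\ne0$. Here the $B_k$ are any progressively measurable matrices with $|B_k|\le CN_k$, $(B_0)_{12}=\frac12$ and $(B_k)_{12}=0$ for $k\ge1$. Then almost surely $\zeta$ never vanishes, and the zeros of $t\mapsto a(t)$ are isolated.
\end{lemma}

\pf The fundamental matrix of a linear SDE is invertible, so $\zeta\ne0$. Let $\Gamma>0$ solve $d\Gamma=\sum_{k\ge0}(B_k)_{11}\Gamma\,dw_k$ with $\Gamma(0)=1$. By It\^o's formula,
\begin{equation}\label{aGamma}
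\frac d{dt}\,\frac a\Gamma=\frac b{2\Gamma}.
\end{equation}
So $a/\Gamma$ is a $C^1$ function all of whose zeros are simple. \epf

\begin{proposition}\label{LtoE}
If $Z$ is a Lagrangian solution on $[0,\theta]$, $\theta\le T$, then the associated pair $(u,\mu)$ is a conservative solution, and (\ref{moment}) holds with the supremum taken over $[0,\theta]$.
\end{proposition}

\pf Put $c=Ua$, so that $E=\|c\|_{L^2}^2+\|b\|_{L^2}^2$. We apply It\^o's formula and use (\ref{opnorm}), (\ref{EL}) and the equality $\|a\,v\circ X\|_{L^2}=\|v\|_{L^2}$. This gives
\[
d\binom cb=\binom{\frac12Ub-P_x[Z]a}{(U^2-P[Z])a}dt+\sum_{k\ge0}F_k\,dw_k,\qquad\|F_k\|_{L^2}\le CN_k\sqrt E,
\]
with $C$ independent of $E$. The first term contributes to $d(c^2+b^2)$ the drift
\[
3U^2ab-2UP_x[Z]a^2-2P[Z]ab=\partial_\alpha\big(U^3-2UP[Z]\big).
\]
This function is integrable, because $|P_x[Z]|\le P[Z]$ and $\|P\|_{L^2}\le CE$. Its integral is zero, because $U\to0$ at infinity. We integrate $d(c^2+b^2)$ over $|\alpha|\le n$ and let $n\to\infty$, using dominated convergence for the stochastic integrals. We obtain
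\begin{equation}\label{dE}
dE=\sum_{k\ge0}e_k\,dw_k,\qquad|e_k|\le CN_kE .
\end{equation}
Thus $E$ is continuous. The Burkholder-Davis-Gundy (BDG) and Gronwall inequalities give (\ref{moment}).

The pair $(c,b)$ is continuous in $L^2_{\rm loc}$ and its $L^2$-norm is continuous. Hence it is continuous in $L^2$. This gives the continuity of $\mu$ and of $\|u\|_{L^2}=\|c\|_{L^2}$. Since $\int\psi u\,dx=\int\psi(X)ca\,d\alpha$ is continuous for $\psi\in C_0^\infty$, property (a) follows.

By Lemma \ref{zeros} and Fubini's theorem, almost surely for almost every $t$ we have $a(t,\cdot)\ne0$ almost everywhere. At such times $\mu=u_x^2dx$ and (\ref{EL}) holds for all expressions. In particular (b) holds.

Finally, $m=\zeta\zeta^\top$ satisfies $dm=\sum_{k\ge0}\cA_km\,dw_k$. For $\psi\in C_0^\infty$, with $\psi$ and its derivatives evaluated at $X$, we therefore have
\begin{multline*}
d(\psi m)=\Big[U\psi'm+\sum_k\big(\tfrac12(\cT_k^2\psi)m+(\cT_k\psi)\cA_km\big)\Big]dt\\
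+\sum_k(\cT_k\psi)m\,dw_k+\sum_{k\ge0}\psi\,\cA_km\,dw_k .
\end{multline*}
Integration in $\alpha$ gives (\ref{Meq}) tested against $\psi$. \epf

The converse is the key to uniqueness. It is proved in Section \ref{SPDE-SDE}.

\begin{proposition}\label{EtoL}
Every conservative solution on $[0,\theta]$ with $E\le R$ is the pair associated with a Lagrangian solution $Z$. Moreover, (\ref{Lag}) holds for each fixed $\alpha$, and $\zeta=\cR\,(1,u_0')^\top$, where the fundamental matrix $\cR(t,\alpha)$ of the equation for $\zeta$ is jointly continuous.
\end{proposition}

\section{Global solutions via the Lagrangian system}\label{sec3}

\subsection{A stability estimate}

For two configurations $Z,\tilde Z$ put $s=|\zeta|^2+|\tilde\zeta|^2$ and
\[
\delta_0=|\arctan(X-\tilde X)|+|U-\tilde U|,\qquad\delta=\delta(Z,\tilde Z)=\delta_0+|\zeta-\tilde\zeta|/\sqrt s,
\]
with $0/0=0$. For $0\le\kappa\le\frac14$ define
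\[
\varpi=\frac1{\cosh\kappa(X+\tilde X)},\qquad\|v\|_\kappa^2=\int v^2\varpi s\,d\alpha .
\]
Note that $s\,d\alpha=d(X+\tilde X)+(b^2+\tilde b^2)d\alpha$. Hence $\|\delta\|_\kappa\le C_{R,\kappa}$ if $\kappa>0$ and both energies are at most $R$. For functions of $x$ we write $|\phi|_\kappa=\sup_x|\phi(x)|e^{-\kappa|x|/2}$.

We shall also compare two different noises, which satisfy Condition \ref{C2} with the same $N_k$. Let $\mathfrak d_k$ be the largest $|\cdot|_\kappa$-distance between corresponding functions in (\ref{list}), and let $\mathfrak d^2=\sum_k\mathfrak d_k^2$.

\begin{proposition}\label{stab}
Let $Z,\tilde Z$ be Lagrangian solutions on $[0,\theta]$, $\theta\le T$, for two such noises, with energies at most $R$. For $0<\kappa\le\frac14$,
\[
\EE\sup_{t\le\theta}\|\delta\|_\kappa^2\le C_{R,T}\|u_0-\tilde u_0\|_{H^1}^2+C_{R,T,\kappa}\,\mathfrak d^2 .
\]
\end{proposition}

\pf Let
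\[
\Upsilon^2=\sum_{k\ge0}\Big(|f_k[Z]-\tilde f_k[\tilde Z]|^2+|h_k[Z]-\tilde h_k[\tilde Z]|^2+|B_k[Z]-\tilde B_k[\tilde Z]|^2\Big).
\]
We apply Lemma \ref{kernel} after dividing the functions (\ref{list}) by $N_k$. For a linear expression, the difference has norm at most $CN_k\|\delta\|_\kappa+C_\kappa\mathfrak d_k$. For a quadratic one the bound has an extra factor $N_k$. Summing, we find
\begin{equation}\label{Ups}
\Upsilon\le C,\qquad\|\Upsilon\|_\kappa^2\le C\|\delta\|_\kappa^2+C_\kappa\mathfrak d^2 .
\end{equation}
For fixed $\alpha$ consider the $\R^{10}$-valued process
\[
\Xi=\sqrt\varpi\,\Big(\arctan(X-\tilde X)\,(\zeta,\tilde\zeta),\ (U-\tilde U)\,(\zeta,\tilde\zeta),\ \zeta-\tilde\zeta\Big).
\]
It satisfies $\frac13\delta^2\varpi s\le|\Xi|^2\le\delta^2\varpi s$. For an It\^o process with $dv=\sum_{k\ge0}v_k\,dw_k$, write $\langle v\rangle=(\sum_{k\ge0}|v_k|^2)^{1/2}$. The coefficients of (\ref{Lag}) are bounded, so It\^o's formula gives, uniformly in $\kappa$,
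\begin{gather*}
\langle\sqrt\varpi\rangle\le C\sqrt\varpi,\qquad\langle(\zeta,\tilde\zeta)\rangle\le C\sqrt s,\qquad\langle\zeta-\tilde\zeta\rangle\le C\big(|\zeta-\tilde\zeta|+\Upsilon\sqrt s\big),\\
\langle\arctan(X-\tilde X)\rangle+\langle U-\tilde U\rangle\le C\Upsilon .
\end{gather*}
The product rule gives $\langle vv'\rangle\le|v|\langle v'\rangle+|v'|\langle v\rangle+\langle v\rangle\langle v'\rangle$. Hence $\langle\Xi\rangle^2\le C(\delta^2+\Upsilon^2)\varpi s$. We apply the BDG inequality for each $\alpha$ and then integrate in $\alpha$:
\[
\EE\sup_{t'\le t\wedge\theta}\|\delta\|_\kappa^2\le C\|\delta(0)\|_\kappa^2+C\,\EE\int_0^{t\wedge\theta}\big(\|\delta\|_\kappa^2+\|\Upsilon\|_\kappa^2\big)dt' .
\]
At $t=0$ we have $X=\tilde X$ and $s=2+u_0'^2+\tilde u_0'^2$, so $\|\delta(0)\|_\kappa\le C\|u_0-\tilde u_0\|_{H^1}$. The left-hand side is finite, and the claim follows from (\ref{Ups}) and Gronwall's lemma. \epf

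\subsection{Existence of Lagrangian solutions}

\begin{theorem}\label{exist}
Under Condition \ref{C2}, a global Lagrangian solution exists for every $u_0\in H^1$.
\end{theorem}

\pf 1) Suppose first that $u_0$ and all $\xi_k,\gamma_k,p_k,r_k$ belong to $C_0^\infty$, and that only finitely many of them are non-zero. We take as unknown
\[
z=(X-\mathrm{id},U,m_{22})\in\mathcal H:=H^1\times H^1\times L^2,
\]
and put $m_{11}=X_\alpha$, $m_{12}=U_\alpha$. Consider the first two equations of (\ref{Lag}) together with $dm_{22}=\sum_{k\ge0}(\cA_km)_{22}\,dw_k$, all coefficients being Lagrangian values computed from $(X,U,m)$.

Apart from the constant $(B_0)_{12}$, every coefficient is a map $\mathcal H\to H^1$ which is Lipschitz on bounded sets. Indeed, this holds for $U$ and for $\phi(X)$ with $\phi\in C_0^\infty$, and it is preserved by sums and products. It is also preserved by (\ref{Ipm}), because
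\[
\Psi^\pm=e^{\pm(X-\mathrm{id})}\,I^\pm\big(e^{\mp(X-\mathrm{id})}\Theta m_{ij}\big)
\]
and $I^\pm:L^2\to H^1$ is bounded. The entry $(B_0)_{12}$ does not occur in $(\cA_0m)_{22}$. So we have an SDE in $\mathcal H$ whose coefficients are Lipschitz on bounded sets. It has a solution up to each of the times $\theta_j=j\wedge\inf\{t:\|z\|_{\mathcal H}\ge j\}$.

By (\ref{compatL}), $dm=\sum_{k\ge0}\cA_km\,dw_k$. Regard the $B_k$ as given bounded processes on $[0,\theta_j]$, and solve the linear equation for $\zeta$ in (\ref{Lag}). Then $\zeta\zeta^\top$ and $m$ solve the same linear equation with the same initial value, so they are equal. In the equation
\[
db=\sum_{k\ge0}\big((B_k)_{21}a+(B_k)_{22}b\big)dw_k
\]
we have $\|(B_k)_{21}a\|_{L^2}^2=\int(B_k)_{21}^2X_\alpha\,d\alpha\le C_j$. Hence $\EE\sup_{t\le\theta_j}\|b\|_{L^2}^2<\infty$, and $(X,U,\zeta)$ is a Lagrangian solution on $[0,\theta_j]$. By Proposition \ref{LtoE}, it satisfies (\ref{moment}) uniformly in $j$.

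2) We show that $\theta_j\to\infty$. Suppose that $E\le R$, and let $\Theta$ be any coefficient other than $(B_0)_{12}$. Then $|\Theta|\le C$ and $\int\Theta^2a^2d\alpha\le C$. The second bound follows from (\ref{opnorm}), the estimate of $P$ used in Proposition \ref{LtoE}, and the compactness of the supports. Therefore
\[
\|\Theta\|_{L^2}^2=\int\Theta^2a^2d\alpha+\int\Theta^2(1-X_\alpha)\,d\alpha\le C+C\|\Theta\|_{L^2}\|z\|_{\mathcal H},
\]
and so $\|\Theta\|_{L^2}\le C(1+\|z\|_{\mathcal H})$. Write $\cA_km=\cA_k(m-e)+\cA_ke$ with $e=\operatorname{diag}(1,0)$. Since $\cA_ke$ does not involve $(B_0)_{12}$, we get $\|\cA_km\|_{L^2}\le C(1+\|z\|_{\mathcal H})$. In view of (\ref{compatL}), the SDE in $\mathcal H$ has linear growth as long as $E\le R$. Thus $z$ cannot explode while $E$ stays bounded, and (\ref{moment}) gives $\theta_j\to\infty$.

3) In the general case choose $u_0^n\in C_0^\infty$ converging to $u_0$ in $H^1$. For $k\le n$, mollify $\xi_k,\gamma_k,p_k,r_k$ at scale $1/n$ and multiply them by $\chi(x/n)$, where $\chi\in C_0^\infty$ equals $1$ near $0$. For $k>n$ replace them by $0$. These noises satisfy Condition \ref{C2} with $CN_k$ in place of $N_k$. Fix $\kappa=\frac14$. By dominated convergence in $k$, their distance $\mathfrak d$ from the given noise tends to $0$.

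Let $Z^n$ be the solutions from steps 1 and 2, and fix $T$. By (\ref{moment}), $\mathbb P(\sup_{t\le T}E^n>R)\le C/R$ for all $n$. Proposition \ref{stab} therefore implies
\begin{equation}\label{cauchy}
\sup_{t\le T}\|\delta(Z^n,Z^{n'})\|_\kappa\to0\quad\text{in probability, as }n,n'\to\infty .
\end{equation}
By (\ref{disp}), the variables $\sup_{t\le T}|X^n(t,\alpha)-\alpha|$ are bounded in probability, uniformly in $n$ and $\alpha$. Since $X^n$ is monotone in $\alpha$, the supremum of $1/\varpi$ over a compact set of $(t,\alpha)$ is bounded in probability as well. Now (\ref{cauchy}) and Lemma \ref{kernel}(iii), applied to $\delta_0$, show that $Z^n$ converges in probability in $C([0,T];C(\R;\R^2)\times L^2_{\rm loc})$. Call the limit $Z$.

The relations $X_\alpha=a^2$ and $U_\alpha=ab$ pass to the limit. So does the bound on $X^n-\alpha$, and together with monotonicity it gives $X(t,\R)=\R$ for all $t$. By Fatou's lemma, $\sup_{t\le T}E<\infty$ almost surely, and (\ref{cauchy}) remains true with $Z$ in place of $Z^{n'}$. Lemma \ref{kernel}, applied to the pair $Z^n,Z$, now shows that each coefficient converges in probability, locally uniformly in $(t,\alpha)$. The coefficients with index $k$ are bounded by $C_RN_k$ while the energies are at most $R$. We can therefore pass to the limit in (\ref{Lag}). \epf

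\subsection{Proof of the main results}

\noindent\textbf{Proof of Theorem \ref{main}.} Part (i) follows from Theorem \ref{exist} and Proposition \ref{LtoE}.

Take two conservative solutions for the same noise, and stop them when one of the energies reaches $R$. By Proposition \ref{EtoL} they come from Lagrangian solutions $Z,\tilde Z$. Apply Proposition \ref{stab} with $\mathfrak d=0$ and let $\kappa\downarrow0$. Monotone convergence gives
\[
\EE\sup_t\|\delta\|_0^2\le C_{R,T}\|u_0-\tilde u_0\|_{H^1}^2 .
\]
The function $\tilde u$ is bounded and $\frac12$-H\"older continuous, both with constant $\sqrt R$. Hence
\[
|u(X)-\tilde u(X)|\le|U-\tilde U|+|\tilde u(\tilde X)-\tilde u(X)|\le C\delta_0^{1/2}.
\]
By Lemma \ref{kernel}(iii), $\delta_0^3\le C\|\delta\|_0^2$. Since $X$ is onto, (iii) follows. If $u_0=\tilde u_0$, then $\|\delta\|_0=0$, so $Z=\tilde Z$ and the two pairs $(u,\mu)$ coincide. Letting $R\to\infty$ proves (ii). \epf

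For Theorem \ref{strong} we use the following special case of a result on linear equations.

\begin{theorem}\label{linear}(\cite[Theorem 2.1]{GGK})
Let $l\ge1$, and consider on $[0,T]$ the equation
\[
dv=\Big(\tfrac12\sum_k\xi_k^2v_{xx}+\beta_1v_x+\beta_0v+F_0\Big)dt-\sum_k(\xi_kv_x+\nu_kv+F_k)\,dw_k
\]
with predictable coefficients and free terms, and with $v(0)\in H^l$. Assume that $\beta_0,\beta_1$ and their derivatives up to order $l$ are uniformly bounded. Assume also that $(\xi_k),(\nu_k)$ and their derivatives up to order $l+1$ are uniformly bounded in $\ell^2$. Put
\[
K_i^2=\int_0^T\Big(\|F_0\|_{H^i}^2+\sum_k\|F_k\|_{H^{i+1}}^2\Big)dt,
\]
and let $K_l<\infty$ almost surely. Then there is a unique solution with paths in $L^2(0,T;H^1)$. It is weakly continuous in $H^l$ and continuous in $H^{l-1}$, and
\[
\EE\sup_{t\le T}\|v\|_{H^i}^q\le C\big(\|v(0)\|_{H^i}^q+\EE K_i^q\big),\qquad0\le i\le l,\ q>0 .
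\]
The constant depends only on $l,q,T$ and the bounds on the coefficients.
\end{theorem}

\noindent\textbf{Proof of Theorem \ref{strong}.} (i) Let $\bar y$ be a strong solution and $\bar u=Q^{-2}\bar y$. It\^o's formula for the smooth map $H^2\ni\bar u\mapsto\bar u_x^2\in H^1$ shows that $(\bar u,\bar u_x^2dx)$ is a conservative solution. By Theorem \ref{main}(ii), $\bar y=y$.

To construct strong solutions, fix an integer $n>\|y_0\|_{H^1}$, and let $\pi$ be the metric projection of $H^1$ onto its ball of radius $n$. Put $y^0=y_0$ and $v^j=Q^{-2}\pi(y^j)$. Define $y^{j+1}$ on $[0,n]$ by
\[
dy^{j+1}+(v^jy^{j+1}_x+2v^j_xy^j)\,dt+\sum_kD_ky^{j+1}\circ dw_k=0,\qquad y^{j+1}(0)=y_0 .
\]
The $v^j$ are bounded in $H^3\subset C_b^2$, and $\|v_x^jy^j\|_{H^2}\le C\|y^j\|_{H^2}$. Theorem \ref{linear} applies with $l=2$, and by iteration
\[
\sup_j\EE\sup_t\|y^j\|_{H^2}^8<\infty .
\]
In particular $\sup_{j\ge1}j^{-1/4}\sup_t\|y^j\|_{H^2}$ is almost surely finite. Let $\vartheta_K$ be the first time at which $\|y^j\|_{H^2}>Kj^{1/4}$ for some $j\ge1$.

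The difference $y^{j+1}-y^j$ solves the linear equation with velocity $v^j$ and with a free term whose $H^1$-norm is at most $C(1+\|y^j\|_{H^2})\|y^j-y^{j-1}\|_{H^1}$. Hence the functions
\[
A_j(t)=\EE\sup_{t'\le t\wedge\vartheta_K}\|y^{j+1}-y^j\|_{H^1}^2
\]
satisfy $A_j(t)\le C_K\sqrt j\int_0^tA_{j-1}\,dt'$. Thus $A_j(n)\le C(C_Kn)^j/\sqrt{j!}$. Since $K$ is arbitrary, $y^j$ converges almost surely in $C([0,n];H^1)$. The limit $\bar y$ satisfies $\EE\sup_t\|\bar y\|_{H^2}^8<\infty$ and solves (\ref{SCH}) with $Q^{-2}\pi(\bar y)$ in place of $u$.

The derivative $\bar y_x$ solves an equation of the form in Theorem \ref{linear}, with $\beta_0=0$, $\nu_k=\xi_k'+\eta_k$ and $F_k=\eta_k'\bar y$. Its coefficients satisfy the assumptions for $l=2$, and $\EE K_1^2<\infty$. If we mollify the initial value and the free terms, we obtain solutions which are continuous in $H^1$. By the estimate with $i=l=1$, they converge to $\bar y_x$ in $L^2(\Omega;L^\infty(0,n;H^1))$. So $\bar y$ is continuous in $H^2$.

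Up to the time $\tau_n=n\wedge\inf\{t:\|\bar y\|_{H^1}\ge n\}$ the process $\bar y$ is a strong solution, and therefore equals $y$. It follows that the $\tau_n$ increase to a limit $\tau$. On $\{\tau<\infty\}$ we have $\|y(\tau_n)\|_{H^1}=n$ for large $n$. A strong solution on $[0,\theta]$ has bounded paths in $H^1$, so $\theta<\tau$.

(ii) We apply It\^o's formula for $\|y\|_{H^1}^2$ in the triple $H^2\subset H^1\subset L^2$. As in \cite{CE}, integration by parts and $u_{xx}=u-y$ show that the nonlinear term contributes $-\int u_x(y^2+5y_x^2)\,dx$. The operator $D_k$ acts on $\mathbf y=(y,y_x)^\top$ as
\[
\mathbf D_k=\xi_k\partial_x+\begin{pmatrix}\eta_k&0\\ \eta_k'&\eta_k+\xi_k'\end{pmatrix}.
\]
The sum $\mathbf D_k+\mathbf D_k^*$ is multiplication by a symmetric matrix with $C_b^1$-norm at most $CN_k$. The $k$-th It\^o correction equals $(\mathbf D_k\mathbf y,(\mathbf D_k+\mathbf D_k^*)\mathbf y)_{L^2}$, and one more integration by parts bounds it by $CN_k^2\|y\|_{H^1}^2$. Consequently
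\[
\mathcal V(t)=\|y(t)\|_{H^1}^2\exp\Big(-Ct+5\int_0^t\inf_xu_x\,dt'\Big)
\]
satisfies $\EE\mathcal V(\tau_n)\le\mathcal V(0)$. By Fatou's lemma $\liminf_n\mathcal V(\tau_n)<\infty$ almost surely, which proves (ii).

(iii) On $[0,\tau_n]$ let $X$ be given by Proposition \ref{EtoL}. The field $\Phi=y$ satisfies equation (\ref{Phi}) below, with
\[
\Phi_k=-\eta_ky\quad(k\ge1),\qquad\Phi_0=\Big(-2u_x+\tfrac12\sum_k(\eta_k^2-\xi_k\eta_k')\Big)y .
\]
Stop so that $\|y\|_{H^2}$ is bounded, and apply Lemma \ref{wentzell} with $v=u(t,X)$ and a constant $\lambda$. All error terms are $O(\varepsilon)$. In the limit we find that $y(t,X(t,\alpha))$ solves a scalar linear homogeneous SDE. It therefore has the sign of $y_0(\alpha)$.

The map $X(t,\cdot)$ is continuous, non-decreasing and onto. Hence $y(t)\le0$ to the left of $X(t,x_0)$ and $y(t)\ge0$ to the right of it. If $y_0$ has one sign, we take this point to be $\pm\infty$. We conclude as in the deterministic case \cite{Con}. On the right $u+u_x=I^+y\ge0$, and on the left $u-u_x=I^-y\le0$. So $u_x\ge-|u|\ge-\sqrt E$ everywhere, for $t<\tau$. By (ii) and (\ref{moment}), $\tau=\infty$.

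(iv) Put $t_0=3/\Lambda\le1$ and follow the label $x_0$, with $\Gamma$ as in Lemma \ref{zeros}. By (\ref{dE}) and the BDG and Chebyshev inequalities, the bounds
\[
E<2R,\qquad\|\cR-I\|\le\tfrac1{10},\qquad|\Gamma-1|\le\tfrac1{10}
\]
hold on $[0,t_0]$ outside an event of probability at most $C_Rt_0$. They imply $b\le-\frac45\Lambda$. By (\ref{aGamma}), $a(t_0)/\Gamma(t_0)\le1-\frac{12}{11}<0$, so $a$ has a first zero $t_1<t_0$.

Suppose that $t_1<\tau$. Since $\zeta$ is jointly continuous, $X$ and $U=u\circ X$ are $C^1$ in $\alpha$, and $b=u_x(t,X)a$ at the label $x_0$ for $t<t_1$. Letting $t\uparrow t_1$ gives $\zeta(t_1)=0$, which contradicts Lemma \ref{zeros}. Hence $\tau\le t_1<t_0$. \epf

\section{Auxiliary results}\label{sec4}

\subsection{Estimates of the non-local terms}

The following lemma is deterministic.

\begin{lemma}\label{kernel}
Let $Z,\tilde Z$ be configurations with energies at most $R$. Let $\Theta$ be an expression, and let $\tilde\Theta$ be the same expression with each function $\phi$ replaced by a function $\tilde\phi$. Then the following estimates hold, with constants depending only on $R$, the form of $\Theta$ and a bound on the $C_b^1$-norms of these functions.
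\begin{itemize}
\item[(i)] $|\Theta[Z]|\le C$ and $|\partial_\alpha\Theta[Z]|\le C|\zeta|^2$.
\item[(ii)] For $0<\kappa\le\frac14$, with $C$ independent of $\kappa$,
\[
\|\Theta[Z]-\tilde\Theta[\tilde Z]\|_\kappa\le C\|\delta\|_\kappa+C_\kappa\max_\phi|\phi-\tilde\phi|_\kappa .
\]
\item[(iii)] If $|v|\le K$ and $|v_\alpha|\le Ks$, then $|v|^3\varpi\le C_K\|v\|_\kappa^2$ everywhere, for $0\le\kappa\le\frac14$.
\end{itemize}
\end{lemma}

\pf (i) The claim is clear for $U$ and $\phi(X)$, and it is preserved by sums and products. For (\ref{Ipm}) we use $|m_{ij}|\le|\zeta|^2$, the formula for $\partial_\alpha\Psi^\pm$, and the bound
\[
\int e^{-|X(\alpha')-X(\alpha)|}|\zeta(\alpha')|^2d\alpha'\le2+R .
\]

(ii) Let $\sigma(\alpha)=\int_0^\alpha s$. This function maps $\R$ onto $\R$. A prime on $\sigma$, $X$, $\tilde X$ or $\varpi$ will denote evaluation at $\alpha'$. For $\alpha<\alpha'$ we have
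\begin{equation}\label{sigma}
0\le(\sigma'-\sigma)-(X'-X)-(\tilde X'-\tilde X)\le2R .
\end{equation}
In particular $\varpi\le e^{|\sigma-\sigma'|/4}\varpi'$ for all $\alpha,\alpha'$. Define
\[
\cK v(\alpha)=\int e^{-|\sigma-\sigma'|/2}\,|v(\alpha')|\,s(\alpha')\,d\alpha' .
\]
The Cauchy-Schwarz inequality gives $(\cK v)^2\le4\cK(v^2)$. By Fubini's theorem, $\|\cK v\|_\kappa^2\le32\|v\|_\kappa^2$.

We argue by induction on the expression. The case of $u$ is trivial, and sums and products are handled by (i). Next,
\[
|\phi(X)-\tilde\phi(\tilde X)|\le C\delta_0+\big|(\phi-\tilde\phi)\big(\tfrac12(X+\tilde X)\big)\big|\le C\delta_0+|\phi-\tilde\phi|_\kappa\,e^{\kappa|X+\tilde X|/4},
\]
and the $\|\cdot\|_\kappa$-norm of the exponential is at most $C_\kappa$. It remains to treat (\ref{Ipm}). By symmetry we consider only $\Psi=\Psi^+$. It is enough to prove the pointwise bound
\begin{equation}\label{pointwise}
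|\Psi-\tilde\Psi|\le C\big(\delta_0+\cK\delta+\cK(\Theta[Z]-\tilde\Theta[\tilde Z])\big).
\end{equation}

If $|X-\tilde X|\ge1$ at $\alpha$, then (\ref{pointwise}) follows from (i). Otherwise let $\alpha_*\in(\alpha,\infty]$ be the first point to the right of $\alpha$ at which $|X-\tilde X|=2$. For $\alpha'$ between $\alpha$ and $\alpha_*$, the increments $X'-X$ and $\tilde X'-\tilde X$ differ by at most $3$. By (\ref{sigma}),
\begin{align*}
e^{-(X'-X)}+e^{-(\tilde X'-\tilde X)}&\le Ce^{-(\sigma'-\sigma)/2},\\
\big|e^{-(X'-X)}-e^{-(\tilde X'-\tilde X)}\big|&\le Ce^{-(\sigma'-\sigma)/2}\big(\delta_0(\alpha)+\delta_0(\alpha')\big).
\end{align*}
Also $|m_{ij}-\tilde m_{ij}|\le2\delta s$. So the difference of the two integrals over $(\alpha,\alpha_*)$ obeys (\ref{pointwise}).

Suppose that $\alpha_*<\infty$, and put $\sigma_*=\sigma(\alpha_*)$. The remaining part of $\Psi(\alpha)$ is $e^{X(\alpha)-X(\alpha_*)}\Psi(\alpha_*)$, which is $O(e^{-(\sigma_*-\sigma)/2})$. The same holds for $\tilde\Psi$. On the other hand $|\partial_\alpha(X-\tilde X)|\le s$, so $|X'-\tilde X'|\ge1$ whenever $|\sigma'-\sigma_*|\le1$. Hence $e^{-(\sigma_*-\sigma)/2}\le C\cK\delta(\alpha)$. This proves (\ref{pointwise}).

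(iii) On the set of $\alpha'$ with $|\sigma'-\sigma|\le|v(\alpha)|/2K$ we have $|v(\alpha')|\ge|v(\alpha)|/2$ and $\varpi'\ge\varpi/2$. This set has measure $|v(\alpha)|/K$ with respect to $s\,d\alpha'$. \epf

\subsection{From SPDE to SDE}\label{SPDE-SDE}

The velocity of a conservative solution is only H\"older continuous, so the equation for $X$ alone need not determine the characteristics. We obtain them as limits of characteristics of a suitably regularized velocity.

Let $\rho\ge0$ be smooth, even, supported in $[-1,1]$ and of integral $1$. Let $J=J_\varepsilon$ be the convolution with $\rho_\varepsilon=\varepsilon^{-1}\rho(\cdot/\varepsilon)$, where $\varepsilon\le1$.

\begin{lemma}\label{wentzell}
Let $\Phi$ and $\Phi_k$, $k\ge0$, be progressively measurable fields, with $\Phi$ and $\Phi_k/N_k$ locally bounded uniformly in $k$. Suppose that, in the sense of distributions,
\begin{equation}\label{Phi}
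d\Phi=\Big[-u\Phi_x+\sum_k\big(\tfrac12\cT_k^2\Phi-\cT_k\Phi_k\big)\Big]dt-\sum_k\cT_k\Phi\,dw_k+\sum_{k\ge0}\Phi_k\,dw_k .
\end{equation}
Suppose also that $|\Phi_x|\le C\lambda$ and $|\partial_x\Phi_k|\le CN_k\lambda$ for almost every $t$, where $\lambda(t,\cdot)\in L^1_{\rm loc}$. Put $o_\varepsilon(t)=\sup_x\int_{x-\varepsilon}^{x+\varepsilon}\lambda(t,x')\,dx'$. Let $v$ be a bounded progressively measurable process, and let
\begin{equation}\label{Xv}
dX=\Big(v+\tfrac12\sum_k\xi_k\xi_k'(X)\Big)dt+\sum_k\xi_k(X)\,dw_k .
\end{equation}
Then, with all fields evaluated at $(t,X(t))$,
\[
d(J\Phi)=\big(vJ\Phi_x-J(u\Phi_x)\big)dt+\sum_{k\ge0}(\Phi_k+\mathcal E_k)\,dw_k,\qquad|\mathcal E_k|\le CN_ko_\varepsilon .
\]
\end{lemma}

\pf The field $J\Phi$ is smooth in $x$. The It\^o-Wentzell formula \cite[Section 3.3]{Ku} gives the stated identity with
\begin{align*}
\mathcal E_k&=J\Phi_k-\Phi_k+[\cT_k,J]\Phi,\qquad k\ge1,\\
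\mathcal E_0&=J\Phi_0-\Phi_0+\sum_k\Big(\tfrac12[\cT_k,[\cT_k,J]]\Phi+[\cT_k,J]\Phi_k\Big).
\end{align*}
Clearly $|J\Phi_k-\Phi_k|\le CN_ko_\varepsilon$. Omitting $k$, we have
\[
[\cT,J]\Phi(x)=\int K_1(x,z)\Phi_x(z)\,dz,\qquad K_1=(\xi(x)-\xi(z))\rho_\varepsilon(x-z).
\]
Integration by parts shows that $[\cT,[\cT,J]]\Phi$ has the same form, with the kernel $K_2=(\xi(x)\partial_x+\xi(z)\partial_z)K_1$. Explicitly,
\[
K_2=\big(\xi\xi'(x)-\xi\xi'(z)\big)\rho_\varepsilon(x-z)+(\xi(x)-\xi(z))^2\rho_\varepsilon'(x-z).
\]
Both kernels vanish for $|x-z|>\varepsilon$. Moreover $|K_1|\le CN_k$ and $|K_2|\le CN_k^2$, uniformly in $\varepsilon$. The bounds on $\mathcal E_k$ follow. \epf

\noindent\textbf{Proof of Proposition \ref{EtoL}.} All processes are stopped at $\theta$. Statements about the coefficients refer to the times at which $\mu=u_x^2dx$; the other times form a null set.

1) \emph{The integrated equation.} Put $\lambda=1+u_x^2$ and
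\[
\Phi(t,x)=\begin{pmatrix}x&u\\u&\mu((-\infty,x])\end{pmatrix},\qquad
\Phi_k(t,x)=\begin{pmatrix}f_k&h_k\\h_k&\int_{-\infty}^x(\cA_kM)_{22}\end{pmatrix}.
\]
By (\ref{opnorm}), the measure $(\cA_kM)_{22}$ has total variation at most $CN_k$. We have $\Phi_x=M$ and, by (\ref{compat}), $\partial_x\Phi_k=\cA_kM$.

These fields satisfy (\ref{Phi}). The $(1,1)$ entry is an identity. The $(1,2)$ entry is (\ref{ueq}), because $(\cT_k+L_k)^2=\cT_k^2+2\cT_kL_k+\hat L_k$. For the $(2,2)$ entry we test (\ref{Meq}) with $\int_x^\infty\psi$, where $\psi\in C_0^\infty$. A cut-off argument allows this, since all the measures in that entry are finite.

Lemma \ref{kernel}(i), applied to the configuration $(\mathrm{id},u,(1,u_x)^\top)$, gives $|B_k|\le CN_k$ and $|\partial_xB_k|\le CN_k\lambda$. Since $\partial_x\tr\Phi=\lambda$, we obtain
\begin{equation}\label{Lip}
|\Phi_k(x)-\Phi_k(x')|+|B_k(x)-B_k(x')|\le CN_k\,|\tr\Phi(x)-\tr\Phi(x')| .
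\end{equation}
Also $o_\varepsilon\le2+R$, and $o_\varepsilon(t)\to0$ because $u_x(t)^2$ is integrable. Hence
\begin{equation}\label{oeps}
\EE\int_0^\theta o_\varepsilon^2\,dt\to0\qquad\text{as }\varepsilon\to0 .
\end{equation}

2) \emph{One characteristic.} Let $v^\varepsilon=J(u\lambda)/J\lambda$. This function is bounded by $\sqrt R$. Since $J\lambda\ge1$, it is Lipschitz in $x$ with a constant depending only on $R$ and $\varepsilon$. Fix $\alpha$, and let $X^\varepsilon$ solve (\ref{Xv}) with $v=v^\varepsilon(t,X^\varepsilon)$ and $X^\varepsilon(0)=\alpha$. We claim that
\begin{equation}\label{flux}
|v^\varepsilon JM-J(uM)|\le Co_\varepsilon .
\end{equation}
At the point $x$ this matrix equals $\int\rho_\varepsilon(x-z)(v^\varepsilon(x)-u(z))\,M(dz)$. In the integral,
\[
|v^\varepsilon(x)-u(z)|\le A:=\int_{x-\varepsilon}^{x+\varepsilon}|u_x|,
\]
because $v^\varepsilon(x)$ is an average of $u$ over $[x-\varepsilon,x+\varepsilon]$. So the $(1,1)$ entry is bounded by $A\le o_\varepsilon$. The $(1,2)$ entry is bounded by $CA^2/\varepsilon$, which is at most $Co_\varepsilon$ by the Cauchy-Schwarz inequality. Finally, the trace is zero by the choice of $v^\varepsilon$, which bounds the $(2,2)$ entry. This proves (\ref{flux}).

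By Lemma \ref{wentzell} and (\ref{flux}), the process $Y^\varepsilon=J\Phi(t,X^\varepsilon)$ satisfies
\[
dY^\varepsilon=\sum_{k\ge0}\big(\Phi_k(t,X^\varepsilon)+O(N_ko_\varepsilon)\big)dw_k,\qquad|Y^\varepsilon-\Phi(t,X^\varepsilon)|\le Co_\varepsilon .
\]
By (\ref{Lip}),
\[
|\Phi_k(t,X^\varepsilon)-\Phi_k(t,X^{\varepsilon'})|\le CN_k\big(|Y^\varepsilon-Y^{\varepsilon'}|+o_\varepsilon+o_{\varepsilon'}\big).
\]
Moreover $Y^\varepsilon(0)\to\Phi(0,\alpha)$. The BDG and Gronwall inequalities and (\ref{oeps}) show that $Y^\varepsilon$ converges in $L^2(\Omega)$, uniformly in $t$, to a continuous adapted process $Y(t,\alpha)$. As $\rho$ is even, $Y^\varepsilon_{11}=X^\varepsilon$. Put $X=Y_{11}$ and $U=Y_{12}$. In the limit we obtain
\begin{equation}\label{Yeq}
dY=\sum_{k\ge0}\Phi_k(t,X)\,dw_k,\qquad Y=\Phi(t,X)\ \text{ for $t=0$ and almost every $t$.}
\end{equation}
By continuity, $U=u(t,X)$ for all $t$.

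3) \emph{Dependence on the label.} For $\alpha<\alpha'$ put $\Delta Y=Y(\cdot,\alpha')-Y(\cdot,\alpha)$ and $\ell=\tr\Delta Y$. Then $\ell_0:=\ell(0)=\int_\alpha^{\alpha'}(1+u_0'^2)$. By (\ref{Lip}) and (\ref{Yeq}), the $k$-th coefficient of $d\Delta Y$ is bounded by $CN_k|\ell|$. So $\ell/\ell_0$ is a stochastic exponential with bounded coefficients. In particular $\ell>0$, and $X(t,\alpha)<X(t,\alpha')$ for almost every $t$.

Let $\cR(t,\alpha)$ solve
\[
d\cR=\sum_{k\ge0}B_k(t,X(t,\alpha))\,\cR\,dw_k,\qquad\cR(0)=I .
\]
Using (\ref{Lip}) again, we get for all $q\ge2$
\[
\EE\sup_t\big(|\Delta Y|^q+|\cR(t,\alpha')-\cR(t,\alpha)|^q\big)\le C_q\ell_0^q .
\]
By Kolmogorov's criterion in the variable $\tr\Phi(0,\alpha)$, both $Y$ and $\cR$ have versions which are continuous in $(t,\alpha)$.

By (\ref{Lip}) and (\ref{Yeq}), the $k$-th coefficient of $d\Delta Y$ is
\[
\int_{X(t,\alpha)}^{X(t,\alpha')}\cA_k(t,x)M(dx)=\cA_k(t,X(t,\alpha))\,\Delta Y+O(N_k\ell^2).
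\]
The process $\cR\,\Delta Y(0)\,\cR^\top$, with $\cR=\cR(t,\alpha)$, solves the same linear equation without the error term. Therefore
\[
\Big(\EE\sup_t\big|\Delta Y-\cR\,\Delta Y(0)\,\cR^\top\big|^2\Big)^{1/2}\le C\ell_0^2 .
\]
We sum this estimate over the cells of a partition of $[\alpha,\alpha']$ and let the mesh tend to $0$. The sum of the quantities $\ell_0^2$ tends to $0$, and the Riemann sums converge because $\cR$ is continuous. We obtain
\begin{equation}\label{Yzeta}
Y(t,\alpha')-Y(t,\alpha)=\int_\alpha^{\alpha'}\zeta\zeta^\top,\qquad\zeta=(a,b)^\top:=\cR\,(1,u_0')^\top .
\end{equation}
By continuity, almost surely this holds for all $t,\alpha,\alpha'$.

4) \emph{Conclusion.} By (\ref{Yzeta}), $X_\alpha=a^2$ and $U_\alpha=ab$. Also $\int b^2d\alpha\le R$, since $0\le Y_{22}\le R$. The first bound in (\ref{disp}) holds by (\ref{Yeq}), and together with monotonicity it gives $X(t,\R)=\R$ for all $t$. Since $U=u(t,X)$, we have $\int U^2a^2d\alpha=\|u\|_{L^2}^2$. Thus $Z=(X,U,\zeta)$ is a continuous process of configurations with bounded energy.

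By Lemma \ref{zeros}, for almost every $t$ we have $a\ne0$ almost everywhere. Hence for almost every $t$ the image of $b^2d\alpha$ under $X$ is $u_x^2dx=\mu(t)$. Both measures are vaguely continuous in $t$, so they agree for all $t$. Finally, (\ref{EL}) holds for almost every $t$. It turns (\ref{Yeq}) and the equation for $\cR$ into (\ref{Lag}). \epf

\begin{thebibliography}{99}

\bibitem{ABD} S. Albeverio, Z. Brze\'zniak, A. Daletskii, Stochastic Camassa-Holm equation with convection type noise, \emph{J. Differential Equations} 276 (2021), 404--432.

\bibitem{APT} D. Alonso-Or\'an, P. H. C. Pang, H. Tang, Damping-diffusion-noise interactions in the stochastic Camassa-Holm equation, arXiv:2410.07649.

\bibitem{ART} D. Alonso-Or\'an, C. Rohde, H. Tang, A local-in-time theory for singular SDEs with applications to fluid models with transport noise, \emph{J. Nonlinear Sci.} 31 (2021).

\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, Birkh\"auser, 2005.

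\bibitem{BCZ} A. Bressan, G. Chen, Q. Zhang, Uniqueness of conservative solutions to the Camassa-Holm equation via characteristics, \emph{Discrete Contin. Dyn. Syst.} 35 (2015), 25--42.

\bibitem{BC} A. Bressan, A. Constantin, Global conservative solutions of the Camassa-Holm equation, \emph{Arch. Ration. Mech. Anal.} 183 (2007), 215--239.

\bibitem{CaHo} R. Camassa, D. D. Holm, An integrable shallow water equation with peaked solitons, \emph{Phys. Rev. Lett.} 71 (1993), 1661--1664.

\bibitem{CDG} Y. Chen, J. Duan, H. Gao, Global well-posedness of the stochastic Camassa-Holm equation, \emph{Commun. Math. Sci.} 19 (2021).

\bibitem{Con} A. Constantin, Existence of permanent and breaking waves for a shallow water equation: a geometric approach, \emph{Ann. Inst. Fourier} 50 (2000), 321--362.

\bibitem{CE} A. Constantin, J. Escher, Global existence and blow-up for a shallow water equation, \emph{Ann. Scuola Norm. Sup. Pisa} 26 (1998), 303--328.

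\bibitem{CrHo} D. Crisan, D. D. Holm, Wave breaking for the stochastic Camassa-Holm equation, \emph{Physica D} 376--377 (2018), 138--143.

\bibitem{FF} B. Fuchssteiner, A. S. Fokas, Symplectic structures, their B\"acklund transformations and hereditary symmetries, \emph{Physica D} 4 (1981), 47--66.

\bibitem{GHKP} L. Galimberti, H. Holden, K. H. Karlsen, P. H. C. Pang, Global existence of dissipative solutions to the Camassa-Holm equation with transport noise, \emph{J. Differential Equations} 387 (2024); arXiv:2211.07046.

\bibitem{GGK} M. Gerencs\'er, I. Gy\"ongy, N. Krylov, On the solvability of degenerate stochastic partial differential equations in Sobolev spaces, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 3 (2015), 52--83; arXiv:1404.4401.

\bibitem{HKP1} H. Holden, K. H. Karlsen, P. H. C. Pang, The Hunter-Saxton equation with noise, \emph{J. Differential Equations} 270 (2021); arXiv:2003.13984.

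\bibitem{HKP2} H. Holden, K. H. Karlsen, P. H. C. Pang, Global well-posedness of the viscous Camassa-Holm equation with gradient noise, \emph{Discrete Contin. Dyn. Syst.} 43 (2023).

\bibitem{HR} H. Holden, X. Raynaud, Global conservative solutions of the Camassa-Holm equation: a Lagrangian point of view, \emph{Comm. Partial Differential Equations} 32 (2007), 1511--1549.

\bibitem{Holm} D. D. Holm, Variational principles for stochastic fluid dynamics, \emph{Proc. R. Soc. A} 471 (2015), 20140963.

\bibitem{Ku} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.

\bibitem{Lee} J. M. Lee, Geometric approach on the global conservative solutions of the Camassa-Holm equation, \emph{J. Geom. Phys.} 142 (2019).

\bibitem{LYZ} W. Luo, Z. Yin, P. Zheng, Global existence of weak martingale solutions to the Camassa-Holm equation with linear multiplicative noise, arXiv:2607.01645.

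\bibitem{McK} H. P. McKean, Breakdown of a shallow water equation, \emph{Asian J. Math.} 2 (1998), 867--874.

\bibitem{PS} S. Punshon-Smith, S. Smith, On the Boltzmann equation with stochastic kinetic transport: global existence of renormalized martingale solutions, \emph{Arch. Ration. Mech. Anal.} 229 (2018).

\end{thebibliography}

\end{document}
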